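\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pr}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\fM}{\mathfrak M}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Criteria for expansions of first passage probabilities]
{Necessary and sufficient conditions for expansions of first passage probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

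\begin{abstract}
Let $\tau_x$ be the first time at which a random walk with zero mean and finite variance, started at $x\ge0$, is non-positive. For every non-integer $\rho>3$ we determine all walks for which $\pr(\tau_x>n)$ has an asymptotic expansion with remainder $O((1+x)^\rho n^{-\rho/2})$. No lattice, smoothness or higher moment condition is assumed in advance. In particular, we characterise the walks with a complete expansion. We also sharpen the expansion of Denisov, Tarasov and Wachtel: the logarithms are removed, real moment exponents are allowed, and $2k$ moments give $k$ terms.
\end{abstract}
\maketitle

\section{Introduction.}
Let $X,X_1,X_2,\ldots$ be i.i.d. random variables with $\E X=0$ and $\E X^2=1$. Put $S_0=0$, $S_n=X_1+\ldots+X_n$ and
$$
\tau_x:=\inf\{n\ge1:x+S_n\le0\},\quad x\ge0.
$$
For every such walk there is a positive function $V_1$ such that
\begin{equation}\label{eq:first}
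\pr(\tau_x>n)\sim\frac{V_1(x)}{\sqrt{\pi n}},\quad n\to\infty,
\end{equation}
see, for instance, Doney~\cite{Doney}. A scale for the corrections to \eqref{eq:first} is suggested by the classical identity
\begin{equation}\label{eq:SA}
\sum_{n=0}^\infty\pr(\tau_0>n)s^n=(1-s)^{-1/2}\exp\Big\{\sum_{n=1}^\infty\frac{\Delta_n}{n}s^n\Big\},
\quad \Delta_n:=\pr(S_n>0)-\frac12 .
\end{equation}
It consists of the coefficients $a_n^{(j)}:=[s^n](1-s)^{j-3/2}$, $j\ge1$, which are of order $n^{1/2-j}$. Denisov, Tarasov and Wachtel~\cite{DTW} consider aperiodic integer-valued walks and absolutely continuous walks. They show that if $\E|X|^{r+3}<\infty$ for an integer $r$, then
\begin{equation}\label{eq:DTW}
\pr(\tau_x>n)=\sum_{j=1}^{\lfloor r/2\rfloor+1}V_j(x)a_n^{(j)}
+O\Big(\frac{(1+x)^{r+2}}{n^{(r+2)/2}}\log^{\lfloor\frac{r+1}2\rfloor}n\Big)
\end{equation}
with polyharmonic functions $V_j$. (We quote the remainder derived in Section~7.2 of \cite{DTW}; the exponents displayed in Theorem~4 of its first version are different.)

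Our aim is to find out exactly when expansions of this kind exist. We say that the walk \emph{has an expansion of order} $\rho$ if there are functions $V_j$ and a constant $C$ such that
\begin{equation}\label{eq:order}
\Big|\pr(\tau_x>n)-\sum_{j:\,1\le 2j-1<\rho}V_j(x)a_n^{(j)}\Big|\le C\Big(\frac{1+x}{\sqrt n}\Big)^{\rho},
\quad x\ge0,\ n\ge1.
\end{equation}
It then has expansions of all smaller orders, see Remark~\ref{rem:mono}. Likewise, a real sequence has an expansion of order $\rho$ if it differs by $O(n^{-\rho/2})$ from a finite linear combination of the sequences $a_n^{(j)}$ or, equivalently, of the powers $n^{1/2-j}$, $j\ge1$.

The arithmetic properties of $X$ enter through one sequence. Let $\ph(t)=\E e^{\ii tX}$. Let $h$ be the largest positive number with $\pr(X\in h\mathbb Z)=1$. If there is no such number, we call $X$ non-arithmetic and put $h=0$, $\pi/h=\infty$. We call $X$ \emph{aperiodic} if $h>0$ and $|\ph|<1$ on $(0,\pi/h]$. Fix $t_0>0$ such that $2t_0\le\min\{1,\pi/h\}$ and $|\ph(t)|\le1-t^2/3$ for $|t|\le2t_0$, and define
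\begin{equation}\label{eq:lambda}
\lambda_n:=\frac1n\int_{t_0}^\infty\ \max_{t_0\le u\le t\wedge(\pi/h)}\frac{|\ph(u)|^n}{\sqrt{1+n|1-\ph(u)|}}\ \frac{dt}{t^2}.
\end{equation}
The sequence $n\lambda_n$ always decreases to zero. Decreasing $t_0$ changes it by an exponentially small amount. It is itself exponentially small if $X$ is aperiodic or satisfies Cram\'er's condition $\limsup_{t\to\infty}|\ph(t)|<1$.

\begin{theorem}\label{thm:moments}
Assume that $\E|X|^p<\infty$ for some real $p\ge2$, and put $k=\lfloor p/2\rfloor$. Assume also that $\sum_n n^{k-3/2}\lambda_n<\infty$. Then there exist functions $V_1,\ldots,V_k$ with $|V_j(x)|\le C(1+x)^{2j-1}$ and a sequence $\ep_n\to0$ such that, for all $x\ge0$ and $n\ge1$,
\begin{multline*}
\Big|\pr(\tau_x>n)-\sum_{j=1}^kV_j(x)a_n^{(j)}\Big|\\
\le C\Big(\frac{1+x}{\sqrt n}\Big)^{2k+1}+\ep_n\frac{1+x}{n^{(p-1)/2}}
+C\frac{1+x}{n^{k-1/2}}\sum_{l=1}^\infty\frac{l^{k-1/2}\lambda_l}{n+l}.
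\end{multline*}
If $X$ is aperiodic or satisfies Cram\'er's condition, then the assumption on $\lambda_n$ holds and the last term can be omitted.
\end{theorem}

With $p=r+3$ this removes the logarithms from \eqref{eq:DTW} and, for odd $r$, adds one term. The main result of the paper is a criterion. To state it, let $\Phi$ be the standard normal distribution function and set
$$
A(u):=\pr(X>u)-\pr(X<-u),\qquad D_n:=\int_0^\infty A(u)\big(1-\Phi(u/\sqrt n)\big)du .
$$

\begin{theorem}\label{thm:main}
Let $\rho>3$ be non-integer. A walk with zero mean and unit variance has an expansion of order $\rho$ if and only if the following three conditions hold:
\begin{enumerate}
\item[(i)] $\pr(|X|>u)=O(u^{-\rho})$ as $u\to\infty$;
\item[(ii)] the sequence $D_n$ has an expansion of order $\rho$;
\item[(iii)] $\lambda_n=O(n^{-\rho/2})$.
\end{enumerate}
\end{theorem}

Condition (ii) is a linear restriction on the asymmetry of the tails. Since $\int_0^\infty A(u)du=\E X=0$, Taylor's formula shows that it holds if $A(u)=O(u^{-\rho-1})$, and in particular for all symmetric walks. It fails if $A(u)\sim cu^{-q}$ with $c\ne0$ and non-integer $q\in(2,\rho+1)$. Indeed, $D_n$ then contains a term $(c'+o(1))n^{(1-q)/2}$, and $c'\neq0$ because the Taylor remainders of $\Phi$ do not change sign on $(0,\infty)$. Consequently, for $p\ge4$ the exponent $(p-1)/2$ in Theorem~\ref{thm:moments} cannot be increased.

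Up to an arbitrarily small loss in $\rho$, condition (iii) is a pointwise inequality.

\begin{corollary}\label{cor:complete}
(a) Let $X$ be non-arithmetic with finite moments of all orders, and let $\rho>3$. The condition
\begin{equation}\label{eq:pointwise}
\liminf_{t\to\infty}\ t^2\,|1-\ph(t)|\,(1-|\ph(t)|)^{\rho-3}>0
\end{equation}
is necessary for an expansion of order $\rho$ and sufficient for expansions of all smaller orders.

(b) A walk has expansions of all orders if and only if all moments of $X$ are finite and either $X$ is aperiodic or $t^\ep(1-|\ph(t)|)\to\infty$ as $t\to\infty$ for every $\ep>0$.
\end{corollary}

\begin{corollary}\label{cor:atoms}
Let $d\ge2$. Let $X$ be obtained by centring and normalising a random variable which takes the values $y_0=0$, $y_1=1$, $y_2,\ldots,y_d$ with positive probabilities $p_0,\ldots,p_d$. If $X$ is non-arithmetic, there is no expansion of order $\rho>d+2$. For almost all $(y_2,\ldots,y_d,p_1,\ldots,p_d)$ there are expansions of all orders $\rho<d+2$.
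\end{corollary}

Theorem~\ref{thm:main} determines the supremum of the admissible orders whenever this supremum exceeds $3$, that is, whenever \eqref{eq:order} holds with at least one correction term. We do not obtain a full criterion at the integer orders themselves. There (iii) is still necessary, by Proposition~\ref{prop:nec3}. If $\rho$ is even and $\E|X|^{\rho+1}<\infty$, it is also sufficient, by Theorem~\ref{thm:moments}.

Let us comment on related work. Nagaev~\cite{Nagaev} obtained expansions for $x$ of order $\sqrt n$. The results of \cite{DTW} on local probabilities of aperiodic walks were extended to other ranges of the endpoints in \cite{DTW2} and by Tarasov~\cite{Tarasov}, whose expansion near the boundary again carries logarithms. For general distributions, rates of convergence for the leading term were found by Grama and Xiao~\cite{GX} and in \cite{DTW3}. The latter paper contains the case $p=3$ of Theorem~\ref{thm:moments} with $O((1+x)/n)$ in place of the last two terms. We know of no earlier converse to \eqref{eq:DTW}. For the Edgeworth expansion of $S_n$, necessary and sufficient moment conditions go back to Ibragimov~\cite{Ibr}. Weakened Cram\'er conditions were studied by Angst and Poly~\cite{AP} and by Bobkov~\cite{Bobkov}, who relates the rate to the decay of $1-|\ph(t)|$ up to logarithms. Typical finitely supported laws were treated by Dolgopyat and Fernando~\cite{DF}. In our problem the argument of $\ph(t)$ matters as well as its modulus.

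From \cite{DTW} we take the sequences $a_n^{(j)}$ and the idea of exponentiating in an algebra of generating functions. We do this with measures as coefficients, and cut the exponent into dyadic blocks as in Meyer's proof of paralinearisation~\cite{Meyer}. The necessity of (iii) rests on Riesz products, as in the classical proof of Sidon's theorem on lacunary series~\cite{Zygmund}.

\vspace{6pt}
\textbf{Organisation of the paper.} Section~\ref{sec:binom} contains elementary facts on $a_n^{(j)}$. In Section~\ref{sec:clt} we state two propositions on the unconditioned walk, which are proved in Section~\ref{sec:proofs}. Section~\ref{sec:algebra} develops the tool that transfers them to first passage times. In Section~\ref{sec:suff} we prove Theorem~\ref{thm:moments} and show that, given (i) and (iii), the expansion is equivalent to (ii). The necessity of (iii) and (i) is proved in Section~\ref{sec:nec}, and the corollaries in Section~\ref{sec:cor}.

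Throughout, $C$ and $c$ are positive constants which may depend on the law of $X$ and on the order of the expansion, but not on $n$ or $x$. The letters $K$, $L$, $N$ denote powers of two.

\section{Preliminaries on binomial coefficients}\label{sec:binom}
By Stirling's formula, $a_n^{(j)}$ has a complete expansion in the powers $n^{1/2-i}$, $i\ge j$, with non-zero leading coefficient. We write $*$ for the convolution of sequences.

\begin{lemma}\label{lem:binom}
(a) For integers $q\ge0$ and $0\le l\le n/2$,
$$
a_{n-l}^{(j)}=\sum_{0\le i<q}(-1)^i\binom li a_n^{(j+i)}+O\big(l^qn^{1/2-j-q}\big).
$$
(b) Let $|e_n|\le(n+1)^{-\beta}$ with non-integer $\beta>1$. Then
$$
(a^{(j)}*e)_n=\sum_{0\le i<\beta-1}(-1)^ia_n^{(j+i)}\sum_{l\ge0}\binom lie_l+O(n^{1/2-\beta}),
$$
and for $j\ge2$ the remainder is $O(n^{-\beta})$. The constants depend on $j$ and $\beta$ only.

\noindent(c) If $|\sum_{j=1}^kv_ja_n^{(j)}|\le B$ for all $n\ge n_0\ge1$, then $|v_j|\le C_kBn_0^{j-1/2}$.
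\end{lemma}
\begin{proof}
(a) We have $s^l=\sum_{i<q}\binom li(s-1)^i+(s-1)^qP(s)$, where $P$ is a polynomial of degree at most $l$ with non-negative coefficients and $P(1)=\binom lq$. Multiply by $(1-s)^{j-3/2}$ and take the coefficient of $s^n$.

(b) In $\sum_le_la_{n-l}^{(j)}$, the terms with $l>n/2$ give $O(n^{-\beta}\sum_{i\le n}|a_i^{(j)}|)$. For $l\le n/2$ use (a) with $q=\lceil\beta-1\rceil$, and then extend the sums to all $l$. Both steps cost $O(n^{3/2-j-\beta})$.

(c) The matrix $(m^{j-1/2}a_{im}^{(j)})_{i,j\le k}$ converges, as $m\to\infty$, to the invertible matrix $(i^{1/2-j})$. Use the assumption at $n=m,2m,\ldots,km$, where $m-\lceil n_0\rceil$ is a large integer depending only on $k$.
\end{proof}

\begin{remark}\label{rem:mono}
If \eqref{eq:order} holds, the functions $V_j$ are successive limits in $n$, so they are unique and measurable. Part (c) with $n_0=(1+x)^2$ gives $|V_j(x)|\le C(1+x)^{2j-1}$. Given these bounds, \eqref{eq:order} is trivial for $n\le(1+x)^2$. It follows that \eqref{eq:order} persists when $\rho$ is decreased.
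\end{remark}

\section{Estimates for the unconditioned walk}\label{sec:clt}
We shall use the theorem of Ros\'en~\cite{Rosen} and the concentration inequality \cite[Chapter~III]{Petrov}:
\begin{equation}\label{eq:classical}
\sum_{n=1}^\infty\frac{|\Delta_n|}n<\infty,\qquad \sup_y\pr(y\le S_n\le y+u)\le C\frac{1+u}{\sqrt{n+1}}.
\end{equation}
Put $F_n(y)=\pr(y+S_n>0)$. If $h=0$, let $y^*=y$ and $\varsigma(t)=t$. If $h>0$, let $y^*=h(\lceil y/h\rceil-\frac12)$ and $\varsigma(t)=\frac2h\sin\frac{th}2$. Fix a smooth even function $\chi$ with $0\le\chi\le1$, equal to $1$ on $[-t_0,t_0]$ and vanishing outside $[-2t_0,2t_0]$. The low-frequency part of $F_n$ is
\begin{equation}\label{eq:low}
F_n^\circ(y):=\frac12+\frac1{2\pi}\int\chi(t)\frac{\Im(e^{\ii ty^*}\ph^n(t))}{\varsigma(t)}dt.
\end{equation}
If $\E|X|^m<\infty$ for an integer $m\ge2$, write $\ph=\ph_m+g$, where $\ph_m$ is the Taylor polynomial of degree $m$. Then
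\begin{equation}\label{eq:g}
|g(t)|\le C\,\E\min\{|tX|^m,|tX|^{m+1}\}.
\end{equation}
Decreasing $t_0$, we assume that $|\ph_m+\theta g|\le e^{-t^2/4}$ for $|t|\le2t_0$ and $\theta\in[0,1]$.

\begin{proposition}\label{prop:low}
Let $\E|X|^m<\infty$. There are polynomials $Q_i$ of degree at most $2i-1$ such that, for every $k\ge1$, uniformly in $y\ge0$ and $n\ge1$,
$$
F_n^\circ(y)=\frac12+\sum_{i=1}^k\frac{Q_i(y^*)}{n^{i-1/2}}+I_n(y)+O\Big(\Big(\frac{1+y}{\sqrt n}\Big)^{2k+1}\Big),
$$
where
$$
I_n(y)=\frac n{2\pi}\int\chi(t)\frac{\Im(e^{\ii ty^*}g(t)\Xi_n(t))}{\varsigma(t)}dt.
$$
For $|t|\le2t_0$ the functions $\Xi_n$ satisfy $|\Xi_n(t)|\le Ce^{-cnt^2}$ and
\begin{equation}\label{eq:Xi}
\begin{split}
|\Xi_n(t)-e^{-nt^2/2}|&\le C(|t|+n|g(t)|)e^{-cnt^2},\\
|\Im\Xi_n(t)|&\le C(|t|+n|\Im g(t)|)e^{-cnt^2}.
\end{split}
\end{equation}
\end{proposition}

The difference $F_n-F_n^\circ$ may oscillate in $n$, and we have to take advantage of this. For a sequence $r=\{r_n\}$ in a space with norm $|\cdot|$ define
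$$
\gamma_K(r):=\sum_{L\le K}\sqrt{K/L}\ \max_{J\subset[K,2K),\,|J|\le L}\Big|\sum_{n\in J}r_n\Big|,
$$
where $J$ runs over intervals of integers. This is a seminorm, and
\begin{equation}\label{eq:trivial}
\gamma_K(r)\le C\max_{K\le n<2K}n|r_n|.
\end{equation}
It is used through summation by parts: for real weights $w_n$,
\begin{equation}\label{eq:abel}
\Big|\sum_{n\in J}w_nr_n\Big|\le\Big(\max_J|w_n|+\sum_{n,n+1\in J}|w_{n+1}-w_n|\Big)\max_{J'\subset J}\Big|\sum_{n\in J'}r_n\Big|.
\end{equation}

\begin{proposition}\label{prop:high}
For $r_n=(F_n-F_n^\circ)/n$, with the supremum norm, and all $K\ge64$,
$$
\gamma_K(r)\le C\sqrt K\,\lambda_{K/64}+Ce^{-cK}.
$$
Moreover, $\int_u^{u+1}|\ph(t)|^ndt\le Cn^{-1/2}$ uniformly in $u\in\R$.
\end{proposition}

\section{Generating functions with measures as coefficients}\label{sec:algebra}
For $x>0$ let $\fM$ be the space of finite signed measures on $[0,x)$, with convolution restricted to $[0,x)$ as the product. Under the total variation norm $\|\cdot\|$ it is a commutative Banach algebra, whose unit we denote by $1$. We also need the norm $|\mu|:=\sup_{0<y\le x}|\mu([0,y))|$. Clearly,
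$$
|\mu|\le\|\mu\|,\qquad|\mu\nu|\le|\mu|\,\|\nu\|.
$$
For $x=0$ let $\fM=\R$, with both norms equal to the absolute value. The seminorms $\gamma_K$ always refer to $|\cdot|$. Fix $k\ge1$. The constants in this section depend only on $k$ and on the constant $C_0$ below.

For a power series $G=\sum g_ns^n$ with coefficients in $\fM$ put
$$
\|G\|_K:=\sum_{n\ge0}(1+n/K)^k\|g_n\|+\sup_{n\ge0}\,n(1+n/K)^k\|g_n\|.
$$
This norm decreases in $K$, and $\|GG'\|_K\le\|G\|_K\|G'\|_K$. For $B=\sum b_ns^n$ we write $[B]_K\le\gamma$ if there are $v_1,\ldots,v_k\in\fM$ such that, for all $j\le k$ and $n\ge0$,
\begin{equation}\label{eq:class}
|v_j|\le\gamma K^{j-1},\qquad|b_n|\le\frac\gamma{\sqrt{n+1}},\qquad
\Big|b_n-\sum_{j=1}^kv_ja_n^{(j)}\Big|\le\frac{\gamma K^k}{(n+1)^{k+1/2}}.
\end{equation}
For $n\le4K$ the third inequality, with $C\gamma$ in place of $\gamma$, follows from the first two.

\begin{lemma}\label{lem:product}
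If $[B]_K\le\gamma$, then $[GB]_K\le C\gamma\|G\|_K$.
\end{lemma}
\begin{proof}
We may take $\gamma=\|G\|_K=1$. Set
$$
v_j'=\sum_{0\le i<j}(-1)^iv_{j-i}\sum_{l\ge0}\binom lig_l,
$$
so that $|v_j'|\le CK^{j-1}$. In $\sum_lg_lb_{n-l}$, the terms with $l>n/2$ contribute at most
$$
\max_{l>n/2}\|g_l\|\sum_{i\le n}|b_i|\le C(n+1)^{-1/2}(1+n/K)^{-k},
$$
and the other terms at most $C(n+1)^{-1/2}$. This gives the second inequality in \eqref{eq:class}.

Let $n>4K$ and consider the terms with $l\le n/2$. Replacing $b_{n-l}$ by $\sum_jv_ja_{n-l}^{(j)}$ costs $CK^kn^{-k-1/2}$. Applying Lemma~\ref{lem:binom}(a) with $q=k-j+1$ costs the same, because $\sum_ll^q\|g_l\|\le K^q$. So does extending the sums $\sum_l\binom lig_l$ to all $l$, because $\sum_{l>n/2}l^i\|g_l\|\le CK^kn^{i-k}$. What remains is $\sum_jv_j'a_n^{(j)}$.
\end{proof}

\begin{lemma}\label{lem:block}
Let $R_K=\sum_{K\le l<2K}r_ls^l$. If $\kappa=1$ or $0<\kappa\le K/(K+1)$, then
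$$
[(1-\kappa s)^{-1/2}R_K]_K\le C\gamma_K(r).
$$
\end{lemma}
\begin{proof}
Put $\gamma=\gamma_K(r)$. The $n$th coefficient is $b_n=\sum_l\kappa^{n-l}a_{n-l}^{(1)}r_l$, and the weights are monotone in $l\le n$. Split the range of $l$ into the intervals $L\le n-l+1<2L$ with $L<K$ and the interval $n-l+1\ge K$. Then \eqref{eq:abel} gives $|b_n|\le C\gamma K^{-1/2}$, which suffices for $n\le4K$. For $n>4K$ it gives $|b_n|\le C\gamma\kappa^{n/2}n^{-1/2}$. If $\kappa<1$, the lemma follows with $v_j=0$.

If $\kappa=1$, take $v_j=(-1)^{j-1}\sum_{K\le l<2K}\binom l{j-1}r_l$. By \eqref{eq:abel}, $|v_j|\le C\gamma K^{j-1}$. For $n>4K$ we have $b_n-\sum_jv_ja_n^{(j)}=\sum_lw_lr_l$, where
\begin{align*}
w_l&=a_{n-l}^{(1)}-\sum_{0\le i<k}(-1)^i\binom lia_n^{(1+i)},\\
w_l-w_{l+1}&=a_{n-l}^{(2)}-\sum_{0\le i<k-1}(-1)^i\binom lia_n^{(2+i)}.
\end{align*}
By Lemma~\ref{lem:binom}(a), $|w_l|+K|w_l-w_{l+1}|\le CK^kn^{-k-1/2}$. Apply \eqref{eq:abel} once more.
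\end{proof}

\begin{proposition}\label{prop:transfer}
Let $N\ge k+2$, and let $\nu_n\in\fM$ satisfy
\begin{equation}\label{eq:H1}
\|\nu_n\|\le\min\Big\{\frac12,C_0\sqrt{N/n}\Big\}+\zeta_n,\qquad 0\le\zeta_n\le C_0,\qquad\sum_{n\ge1}\frac{\zeta_n}n\le C_0.
\end{equation}
Assume that $\nu_n=\sum_{i=1}^k\theta_i(N/n)^{i-1/2}+nr_n$ for $n\ge N$, where $\|\theta_i\|\le C_0$ and, for $K\ge N$,
$$
\gamma_K(r)\le C_0(N/K)^{k+1/2}+\beta_K,\qquad\beta_K\ge0,\qquad\sum_{K\ge N}(K/N)^{k-1}\beta_K\le C_0.
$$
Let $p_n$ be the total mass of the $n$th coefficient of $(1-s)^{-1/2}\exp\{\sum_{l\ge1}\nu_ls^l/l\}$. Then $|p_n|\le C\sqrt{N/(n+1)}$, and there are numbers $V_j$ with $|V_j|\le CN^{j-1/2}$ such that, for $n\ge1$,
$$
\Big|p_n-\sum_{j=1}^kV_ja_n^{(j)}\Big|\le C\Big(\frac Nn\Big)^{k+1/2}
+C\sqrt{\frac Nn}\sum_{K\ge N}\beta_K\Big(\frac Kn\Big)^{k-1}\min\Big\{1,\frac Kn\Big\}.
$$
\end{proposition}
\begin{proof}
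\emph{Step 1: the regular part of the exponent.} Put $z=N(1-s)$, $\kappa=N/(N+1)$ and
$$
\omega=\Big(\frac z{1+z}\Big)^{1/2}=\Big(\frac{\kappa(1-s)}{1-\kappa s}\Big)^{1/2}=\sum_{n\ge0}\omega_ns^n.
$$
The function $1-\omega^2=(1-\kappa)/(1-\kappa s)$ generates a geometric distribution. Hence $\|\omega^2\|_N\le C$ and, by the binomial series, $\sum|\omega_n|\le2$. The identity $s\omega'=-\frac\omega2\sum(1-\kappa^n)s^n$ gives $n|\omega_n|\le1$.

Since $z^{i-1/2}=\omega^{2i-1}(1-\omega^2)^{1/2-i}$, for $1\le i\le k$ there is an odd polynomial $P_i$, independent of $N$, such that
$$
|z^{i-1/2}-P_i(\omega)|\le C|z|^{k+1/2},\qquad|\arg z|\le3\pi/4.
$$
(For small $z$ this is Taylor's formula; for other $z$ it holds because $\omega$ is bounded in the sector.) As in \cite{FO}, we apply Cauchy's formula along the rays $s=1+ue^{\pm\ii\pi/4}$, $u\ge0$. For $n\ge N$ it gives
$$
\big|N^{i-1/2}a_n^{(i+1)}-[s^n]P_i(\omega)\big|\le C\int_0^\infty\frac{(Nu)^{k+1/2}\,du}{(1+u/\sqrt2)^{n+1}}\le\frac Cn\Big(\frac Nn\Big)^{k+1/2}.
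$$
Expanding $n^{-i-1/2}$ in $a_n^{(i+1)},\ldots,a_n^{(k+1)}$, we obtain a polynomial $\Theta$ in $\omega^2$, of bounded degree and with coefficients bounded in $\|\cdot\|$, such that
$$
\Big\|[s^n]\omega\Theta-\frac1n\sum_{i=1}^k\theta_i\Big(\frac Nn\Big)^{i-1/2}\Big\|\le\frac Cn\Big(\frac Nn\Big)^{k+1/2},\qquad n\ge N.
$$
Define $\tilde r_n$ by $\sum_{n\ge1}\nu_ns^n/n=\omega\Theta+\sum_{n\ge0}\tilde r_ns^n$. By \eqref{eq:trivial},
\begin{equation}\label{eq:gtilde}
\gamma_K(\tilde r)\le C(N/K)^{k+1/2}+\beta_K,\qquad K\ge N.
\end{equation}
By \eqref{eq:H1} and the bounds on $\omega_n$,
\begin{equation}\label{eq:rtilde}
n\|\tilde r_n\|\le C,\qquad\sum_{n<N}\|\tilde r_n\|\le\frac12\log N+C,\qquad\sum_{n\ge N}\|\tilde r_n\|\le C.
\end{equation}
Let $R_0=\sum_{n<N}\tilde r_ns^n$. As $(1+n/N)^k\le1+Cn/N$ for $n<N$, we get $\|R_0\|_N\le\frac12\log N+C$, and so $\|e^{R_0}\|_N\le C\sqrt N$. Split the series for $e^{\omega\Theta}$ into even and odd powers, and note that $(1-s)^{-1/2}\omega=\sqrt\kappa(1-\kappa s)^{-1/2}$. This yields
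\begin{equation}\label{eq:model}
B_0:=(1-s)^{-1/2}e^{R_0+\omega\Theta}=(1-s)^{-1/2}E_0+(1-\kappa s)^{-1/2}E_1
\end{equation}
with $\|E_0\|_N+\|E_1\|_N\le C\sqrt N$. Clearly $[(1-s)^{-1/2}]_N\le C$ and $[(1-\kappa s)^{-1/2}]_N\le C$. By Lemma~\ref{lem:product}, $[B_0]_N\le C\sqrt N$.

\emph{Step 2: the dyadic blocks.} For $K\ge N$ put
$$
R_K=\sum_{K\le n<2K}\tilde r_ns^n,\qquad G_K=\int_0^1\exp\Big\{\sum_{N\le L<K}R_L+\theta R_K\Big\}d\theta.
$$
The exponent is a polynomial of degree less than $2K$, so \eqref{eq:rtilde} gives $\|G_K\|_K\le C$. By telescoping,
$$
(1-s)^{-1/2}\exp\Big\{\sum_{n\ge1}\frac{\nu_n}ns^n\Big\}=B_0+\sum_{K\ge N}B_0G_KR_K.
$$
By \eqref{eq:model} and Lemmata~\ref{lem:product} and~\ref{lem:block}, $[B_0G_KR_K]_K\le C\sqrt N\gamma_K(\tilde r)$. Let $V_j$ be the sum of the total masses of the elements $v_j$ attached to $B_0$ and to all the series $B_0G_KR_K$. The bounds for $p_n$ and $V_j$ follow from \eqref{eq:class} and \eqref{eq:gtilde}.

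In $p_n-\sum_jV_ja_n^{(j)}$, the series $B_0$ contributes at most $C(N/n)^{k+1/2}$. A block with $K\le n$ contributes at most $C\sqrt{N/n}\,\gamma_K(\tilde r)(K/n)^k$. If $K>n$, the $n$th coefficient of $B_0G_KR_K$ vanishes, so only its elements $v_j$ contribute, and they give at most $C\sqrt{N/n}\,\gamma_K(\tilde r)(K/n)^{k-1}$. It remains to insert \eqref{eq:gtilde} and sum over $K$.
\end{proof}

\section{Sufficient conditions for expansions}\label{sec:suff}
Put $Z_n=-\min_{0\le l\le n}S_l$ and $S_n^-=\max\{-S_n,0\}$. Spitzer's identity~\cite{Spitzer} states that
\begin{equation}\label{eq:spitzer}
\sum_{n=0}^\infty s^n\E e^{-zZ_n}=\exp\Big\{\sum_{n=1}^\infty\frac{s^n}n\E e^{-zS_n^-}\Big\},\qquad|s|<1,\ \Re z\ge0.
\end{equation}
Equivalently, it is a convolution identity for measures on $[0,\infty)$, which we can restrict to $[0,x)$. For $x>0$ we have $\pr(\tau_x>n)=\pr(Z_n<x)$. Define $\nu_n\in\fM$ by
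$$
\nu_n([0,y))=F_n(y)-\tfrac12,\qquad0<y\le x.
$$
Then $p_n=\pr(\tau_x>n)$ in the notation of Proposition~\ref{prop:transfer}. For $x=0$ the same holds with $\nu_n=F_n(0)-\frac12$, by \eqref{eq:SA}; in this case functions of $y$ are evaluated at $y=0$.

Given $k$, let $N$ be the least power of two exceeding $64k(1+x)^2$. Since $\|\nu_n\|\le|\Delta_n|+\pr(-x<S_n\le0)$, it follows from \eqref{eq:classical} that \eqref{eq:H1} holds with $\zeta_n=2|\Delta_n|$. Put $\theta_i([0,y))=N^{1/2-i}Q_i(y^*)$, so that $\|\theta_i\|\le C$. By Propositions~\ref{prop:low} and~\ref{prop:high} and by \eqref{eq:trivial}, we may take
\begin{equation}\label{eq:beta}
\beta_K=C\sqrt K\lambda_{K/64}+C\beta_K',\qquad\beta_K':=\max_{K\le n<2K}\ \sup_{0\le y\le x}|I_n(y)|,
\end{equation}
provided that these numbers satisfy the summability assumption.

\subsection{Proof of Theorem~\ref{thm:moments}}
As $\lambda_n$ decreases, $\sum_{K\ge64}K^{k-1/2}\lambda_{K/64}<\infty$ and
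$$
\sum_{K\ge64}K^{k-1/2}\lambda_{K/64}\min\{1,K/n\}\le C\sum_{l\ge1}\frac{l^{k-1/2}\lambda_l}{n+l}.
$$
This accounts for the last term in the theorem. For exponentially small $\lambda_n$ that term is $O((1+x)n^{-k-1/2})$ and is absorbed by the first one. It remains to show that, uniformly in $x$,
\begin{equation}\label{eq:goal}
\sum_{K\ge N}K^{k-1}\beta_K'\le C,\qquad\sum_{K\ge N}K^{k-1}\beta_K'\min\{1,K/n\}=o(n^{k-p/2}).
\end{equation}
Take $m=\lfloor p\rfloor$. By \eqref{eq:g}, $g(t)=o(|t|^p)$, and hence $\beta_K'=o(K^{1-p/2})$ uniformly in $x$. This gives \eqref{eq:goal} if $2k<p<2k+2$.

If $p=2k$, we use parity. The second bound in \eqref{eq:Xi} and the inequality $|g(t)|\le Ct^2$ imply that
$$
|I_n(y)|\le Cn\int_0^{2t_0}\Big(\frac{|\Im g(t)|}t+(1+y)|g(t)|\Big)e^{-cnt^2}dt.
$$
Thus $K^{k-1}\beta_K'\le\ep_K'+\ep_K''\sqrt{N/K}$, where neither sequence depends on $x$, $\ep_K''\to0$, and $\ep_K'=CK^k\int_0^{2t_0}t^{-1}|\Im g(t)|e^{-cKt^2}dt$. Only odd powers occur in the sine series, so
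$$
\sum_K\ep_K'\le C\int_0^\infty\frac{|\Im g(t)|}{t^{2k+1}}dt
\le C\,\E\int_0^\infty\frac{\min\{|tX|^{2k-1},|tX|^{2k+1}\}}{t^{2k+1}}dt\le C\,\E X^{2k}.
$$
This proves the first part of \eqref{eq:goal}. The second sum there is at most
$$
\sum_K\ep_K'\min\{1,K/n\}+C\sup_K\ep_K''\min\{1,K/n\},
$$
which tends to zero.\qed

\subsection{The role of condition (ii)}
\begin{proposition}\label{prop:skew}
Let $\rho>3$ be non-integer, and assume (i) and (iii). Then there are functions $V_j^*$ such that, uniformly in $x\ge0$ and $n\ge1$,
$$
\pr(\tau_x>n)=\sum_{2j-1<\rho}V_j^*(x)a_n^{(j)}+\sqrt2\,V_1(x)D_n+O\big((1+x)^\rho n^{-\rho/2}\big).
$$
Here $V_1$ is the function in \eqref{eq:first}, and $0<V_1(x)\le C(1+x)$. In particular, the walk has an expansion of order $\rho$ if and only if (ii) holds.
\end{proposition}
\begin{proof}
Define $k$ by $2k-1<\rho<2k+1$, and take $m=\lfloor\rho\rfloor$. By (i) and \eqref{eq:g}, $|g(t)|\le C|t|^\rho$ for all $t$. By \eqref{eq:Xi},
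$$
\frac t{\varsigma(t)}e^{\ii ty^*}\Xi_n(t)=(1+t^2/2)^{-n}+O\big((1+y)|t|e^{-cnt^2}\big),\qquad|t|\le2t_0.
$$
Therefore $I_n(y)=nd_n+O((1+y)n^{(1-\rho)/2})$, where $d_0:=0$ and
$$
d_n:=\frac1{2\pi}\int\chi(t)\frac{\Im g(t)}t(1+t^2/2)^{-n}dt,\qquad n\ge1.
$$
Note that $|d_n|+n|d_{n+1}-d_n|\le Cn^{-\rho/2}$.

Apply Proposition~\ref{prop:transfer} to $\nu_n-nd_n$, with $\zeta_n=2|\Delta_n|+n|d_n|$. In \eqref{eq:beta}, $I_n$ is then replaced by $I_n-nd_n$, so (iii) allows us to take $\beta_K=C\sqrt NK^{(1-\rho)/2}$. We get
$$
p_n=\sum_{j=1}^k\widetilde V_j(x)a_n^{(j)}+O\Big(\Big(\frac N{n+1}\Big)^{\rho/2}\Big),\qquad|\widetilde V_j(x)|\le CN^{j-1/2}.
$$
(For $n<N$ this follows from the bounds on $p_n$ and $\widetilde V_j$.) Moreover $\pr(\tau_x>n)=(p*e)_n$, where $\sum e_ns^n=\exp\{\sum d_ns^n\}$.

The sequences of order $O(n^{-\rho/2})$ form a Banach algebra under convolution, so $e_n=O(n^{-\rho/2})$. By Lemma~\ref{lem:binom}(b), $a^{(j)}*e$ has an expansion of order $\rho$ and is $o(n^{-1/2})$ for $j\ge2$, while $(a^{(1)}*e)_n\sim\bar ea_n^{(1)}$ with $\bar e:=\sum e_n$. In particular $\bar e\widetilde V_1=V_1$. It remains to show that $a^{(1)}*e-\sqrt2\,\bar eD$ has an expansion of order $\rho$.

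Differentiation of the exponential gives $ne_n=\sum_{l<n}(n-l)d_{n-l}e_l$. For $l\le n/2$ we have $(n-l)d_{n-l}=nd_n+O(ln^{-\rho/2})$. The terms with $l>n/2$ give $O(n^{-\rho/2}\sum_{i\le n}i|d_i|)$. Since $d_n$ and $e_n$ are $O(n^{-3/2})$, it follows that
$$
e_n=\bar ed_n+O(n^{-(\rho+1)/2}).
$$
By Lemma~\ref{lem:binom}(b), $a^{(1)}*(e-\bar ed)$ has an expansion of order $\rho$. So we only have to compare $a^{(1)}*d$ with $\sqrt2D$.

For $n\ge1$ put
$$
W_n(y)=\frac1{2\pi}\int_\R\frac{\sin ty}t(1+t^2/2)^{-n}dt.
$$
Removing $\chi$ changes $d_n$ by $O(e^{-cn})$ for large $n$. For $n>i$, the beta integral $\int_\R t^{2i}(1+t^2/2)^{-n}dt$ is a constant multiple of $a_{n-1}^{(i+1)}$. As $\E X=0$, we conclude that
$$
d_n=\E W_n(X)+\sum_{1\le i<m/2}c_ia_{n-1}^{(i+1)}+O(e^{-cn}).
$$
After convolution with $a^{(1)}$, the second term has finite support and the third has expansions of all orders. For the first term, put $w=\sqrt{2(1-s)}$. Then
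$$
\sum_{n\ge1}s^nW_n(y)=\frac s\pi\int_\R\frac{\sin ty}{t(t^2+w^2)}dt=\frac s{w^2}\operatorname{sgn}(y)(1-e^{-w|y|}).
$$
Using $\int_0^\infty A(u)du=0$, we obtain
\begin{align*}
(1-s)^{-1/2}\sum_{n\ge1}s^n\E W_n(X)&=\frac{\sqrt2s}{w^2}\int_0^\infty e^{-wu}A(u)du\\
&=-\sqrt2\sum_{n\ge1}s^n\int_0^\infty W_n(u)A(u)du.
\end{align*}
Finally, $D_n=-\int_0^\infty(\Phi(u/\sqrt n)-\frac12)A(u)du$, whence
\begin{multline*}
D_n+\int_0^\infty W_n(u)A(u)du\\
=\frac1{2\pi}\int_\R\big((1+t^2/2)^{-n}-e^{-nt^2/2}\big)\int_0^\infty\frac{\sin tu}tA(u)\,du\,dt.
\end{multline*}
By (i), the inner integral is an even polynomial plus $O(|t|^{\rho-2})$. The polynomial produces a sequence with expansions of all orders. The rest is $O(n^{-(\rho+1)/2})$, since the bracket is bounded in modulus by $nt^4(1+t^2/2)^{-n}$.
\end{proof}

\section{Necessary conditions for expansions}\label{sec:nec}
In this section the walk has an expansion of order $\rho>3$. Let $k$ be the number of its terms and $H_n(x)$ its remainder. By Remark~\ref{rem:mono}, $|H_n(x)|\le C(1+x)^\rho(n+1)^{-\rho/2}$ for all $n\ge0$. We fix an integer $M>\rho$ and write
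$$
\delta(t)=1-|\ph(t)|,\qquad\eta(t)=|1-\ph(t)|,\qquad\alpha(t)=\arg\ph(t)\in(-\pi,\pi].
$$
In view of Proposition~\ref{prop:skew}, Theorem~\ref{thm:main} will follow once we prove (iii) and (i).

\subsection{Laplace transforms}
We first check that $\Delta_n=O(n^{-1/2})$. Let $f(s)=\exp\{\sum\Delta_ns^n/n\}$. Since $\pr(\tau_0>n)=V_1(0)a_n^{(1)}+O(n^{-3/2})$, \eqref{eq:SA} shows that the coefficients of $f$ are $O(n^{-3/2})$. The coefficients of $1/f$ are absolutely summable by \eqref{eq:classical}, and they are $O(1/n)$ because $s(1/f)'=-(1/f)\sum\Delta_ns^n$. The claim now follows from $\sum\Delta_ns^n=sf'/f$.

Let $\Re z\in\{1,2\}$; the bounds below are uniform in such $z$. Put
$$
\cL(s,z)=\sum_{n\ge1}\frac{s^n}n\Big(\E e^{-zS_n^-}-\frac12\Big),\qquad\cF=e^{\cL}.
$$
By the claim and \eqref{eq:classical}, the coefficients of $\cL$ are $O(n^{-3/2})$. Hence so are those of $\cF$, and $c\le|\cF|\le C$ for $|s|\le1$. By \eqref{eq:spitzer} and Lemma~\ref{lem:binom}(b),
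\begin{equation}\label{eq:apriori}
\E e^{-zZ_n}=[s^n]\frac{\cF(s,z)}{\sqrt{1-s}}=\cF(1,z)a_n^{(1)}+O\Big(\frac1{n+1}\Big).
\end{equation}
On the other hand, integration of \eqref{eq:order} against $ze^{-zx}dx$ gives
$$
\E e^{-zZ_n}=\sum_{j=1}^kv_j(z)a_n^{(j)}+\widehat H_n(z),\qquad\widehat H_n(z):=z\int_0^\infty e^{-zx}H_n(x)dx,
$$
with $|\widehat H_n(z)|\le C|z|(n+1)^{-\rho/2}$. Thus $v_1(z)=\cF(1,z)$.

Set $n_z=|z|^{2/(\rho-2)}$. For $n\ge n_z$ we have $|\widehat H_n(z)|\le C\sqrt{n_z}\,n^{-3/2}$. Hence \eqref{eq:apriori} and Lemma~\ref{lem:binom}(c) yield
\begin{equation}\label{eq:vj}
|v_j(z)|\le Cn_z^{j-3/2},\qquad2\le j\le k.
\end{equation}
Using \eqref{eq:vj} for $n\ge n_z$ and \eqref{eq:apriori} for $n<n_z$, we get
\begin{equation}\label{eq:second}
|\E e^{-zZ_n}-\cF(1,z)a_n^{(1)}|\le C\sqrt{n_z}\,(n+1)^{-3/2},\qquad n\ge0.
\end{equation}

Let $\psi(y)=(e^y-e^{2y})1\{y<0\}$ and $Y_n(t)=\E[\psi(S_n)e^{\ii tS_n}]$. Then
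\begin{equation}\label{eq:diff}
\cL(s,1+\ii t)-\cL(s,2+\ii t)=\sum_{n\ge1}\frac{s^n}nY_n(t).
\end{equation}
By \eqref{eq:classical}, $|Y_n(t)|\le Cn^{-1/2}$. By the local limit theorems of Gnedenko \cite[Chapter~VII]{Petrov} and Stone~\cite{Stone}, $\liminf\sqrt n\,\pr(S_n\in I)>0$ for every sufficiently long fixed interval $I$. Therefore $Y_n(0)\ge cn^{-1/2}$ for large $n$. Furthermore,
\begin{equation}\label{eq:Y}
|Y_n(t)-e^{\ii n\alpha(t)}Y_n(0)|\le C\sqrt{\delta(t)}.
\end{equation}
To see this, split the $n$ steps into two halves and write $e^{\ii(tS_n-n\alpha(t))}=\xi_1\xi_2$ accordingly. Then $|\xi_1\xi_2-1|\le|\xi_1-1|+|\xi_2-1|$ and $\E|\xi_i-1|^2\le2n\delta(t)$. Given either half, the conditional mean of $\psi(S_n)$ is at most $Cn^{-1/2}$ by \eqref{eq:classical}. This proves \eqref{eq:Y}.

\subsection{Necessity of (iii)}
\begin{lemma}\label{lem:eta}
We have $\eta(t)\ge ct^{-2/(\rho-2)}$ for $t_0\le t\le\pi/h$.
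\end{lemma}
\begin{proof}
The function $\eta$ is continuous and positive on this range. So, if the lemma fails, then $h=0$ and $\eta(t)t^{2/(\rho-2)}\to0$ along some sequence $t\to\infty$. For $s\in(0,1)$ put
$$
\cY(s,t)=(1-s)^{-1/2}\sum_{n\ge1}\frac{1-s^n}nY_n(t).
$$
By \eqref{eq:second}, the function $(\cF(s,z)-\cF(1,z))/\sqrt{1-s}$ has a limit as $s\uparrow1$, and differs from it by at most $C\sqrt{n_z(1-s)}$. Also
$$
\cL(s,z)-\cL(1,z)=\frac{\cF(s,z)-\cF(1,z)}{\cF(1,z)}+O(1-s).
$$
By \eqref{eq:diff}, the limit $\cY(1-,t)$ exists and
$$
|\cY(s,t)-\cY(1-,t)|\le Ct^{1/(\rho-2)}\sqrt{1-s}.
$$
By \eqref{eq:Y} and $|\alpha(t)|\le C\eta(t)$, we have $|Y_n(t)-Y_n(0)|\le C\min\{n^{-1/2},\sqrt{\eta(t)}\}\le C(\eta(t)/n)^{1/4}$. Hence
$$
|\cY(s,t)-\cY(s,0)|\le C\big(\eta(t)/(1-s)\big)^{1/4}.
$$
Along our sequence we can choose $s=s(t)\to1$ so that both bounds tend to zero. Since $\cY(s,0)\ge c$, the numbers $\cY(1-,t)$ stay away from zero.

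On the other hand, let $\widehat\psi(u)=\int e^{-\ii uy}\psi(y)dy=O((1+u^2)^{-1})$. By Fourier inversion,
$$
\cY(s,t)=\frac1{2\pi}\int_\R\widehat\psi(u-t)f_s(u)du,
$$
where, for almost all $u$,
$$
f_s(u)=\frac1{\sqrt{1-s}}\sum_{n\ge1}\frac{1-s^n}n\ph^n(u)=\frac1{\sqrt{1-s}}\log\frac{1-s\ph(u)}{1-\ph(u)}.
$$
By the last claim of Proposition~\ref{prop:high}, the integrals of $|f_s|$ over unit intervals are uniformly bounded. As $h=0$, we have $f_s\to0$ locally uniformly on $\R\setminus\{0\}$ when $s\uparrow1$. Thus $|\cY(1-,t)|\le C\max_{|u|\le1}|\widehat\psi(u-t)|\to0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:nec3}
If the walk has an expansion of order $\rho>3$, integer or not, then $\lambda_n=O(n^{-\rho/2})$.
\end{proposition}
\begin{proof}
Let $\ep\in(0,1)$ be a small constant, to be fixed in Step 1. For real $n>0$ put
$$
\Lambda(n)=\int_{t_0}^\infty\max\big\{(1+n\eta(u))^{-1/2}:\ t_0\le u\le t\wedge(\pi/h),\ \delta(u)\le\ep/n\big\}\frac{dt}{t^2},
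$$
with $\max\emptyset=0$. Sorting the points $u$ by the size of $\delta(u)$ gives
$$
n\lambda_n\le C\sum_{i\ge0}e^{-\ep2^{i-1}}\Lambda(n2^{-i}).
$$
So it suffices to prove $\Lambda(n)\le Cn^{1-\rho/2}$. As $\Lambda\le1/t_0$, we may assume that $n$ is large. Let $t_*=\ep n^{\rho/2-1}$. The range $t>t_*$ contributes at most $1/t_*$ to $\Lambda(n)$. The remaining range involves only the set
$$
\mathcal B=\{u\in[t_0,t_*\wedge(\pi/h)]:\delta(u)\le\ep/n\}.
$$
On $\mathcal B$, Lemma~\ref{lem:eta} gives $n\eta(u)\ge c\ep^{-2/(\rho-2)}$. Hence, for small $\ep$, the numbers $|\alpha(u)|$ and $\eta(u)$ are comparable on $\mathcal B$, and $n|\alpha(u)|$ is as large as we wish.

\emph{Step 1: one frequency.} Let $|s|=1-1/n$ and $|z|\le2+2t_*$, so that $n_z\le Cn$. We have
$$
\sum_{l\ge0}\widehat H_l(z)s^l=\frac{\cF(s,z)-\cF(1,z)}{\sqrt{1-s}}-\sum_{j=2}^kv_j(z)(1-s)^{j-3/2}.
$$
The bounds on the coefficients of $\cL$ and $\cF$ give $|\cF(s,z)-\cF(1,z)|\le C|1-s|^{1/2}$ and $|\partial_s^i\cL|+|\partial_s^i\cF|\le Cn^{i-1/2}$ for $1\le i\le M$. Consequently $\partial_s^M\cF=\cF\,\partial_s^M\cL+O(n^{M-1})$. By the Leibniz rule, \eqref{eq:vj} and $1/n\le|1-s|\le2$,
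\begin{equation}\label{eq:deriv}
\partial_s^M\sum_{l\ge0}\widehat H_l(z)s^l=\frac{\cF(s,z)}{\sqrt{1-s}}\Big(\partial_s^M\cL(s,z)+O\Big(\frac{n^{M-1/2}}{\sqrt{n|1-s|}}\Big)\Big).
\end{equation}
Put $w_l=l(l-1)\cdots(l-M+1)(1-1/n)^l$ and
$$
\cH(\theta,z)=\sum_{l\ge M}w_le^{-\ii l\theta}\widehat H_l(z).
$$
This is $s^M$ times the left-hand side of \eqref{eq:deriv} at $s=(1-1/n)e^{-\ii\theta}$. Hence
\begin{equation}\label{eq:upper}
|\cH(\theta,z)|\le Cn^{M-1/2}|\theta|^{-1/2},\qquad0<|\theta|\le3\pi/2.
\end{equation}
Now let $u\in\mathcal B$ and $\theta=\alpha(u)$. By \eqref{eq:diff} and \eqref{eq:Y},
\begin{align*}
|\partial_s^M\cL(s,1+\ii u)-\partial_s^M\cL(s,2+\ii u)|&\ge\sum_{l\ge M}\frac{w_l}l\big(Y_l(0)-C\sqrt{\ep/n}\big)\\
&\ge(c-C\sqrt\ep)\,n^{M-1/2}.
\end{align*}
The constants here and in \eqref{eq:deriv} do not depend on $\ep$. We can therefore fix $\ep$ so small that for each $u\in\mathcal B$ there is $b\in\{1,2\}$ with
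\begin{equation}\label{eq:lower}
|\cH(\alpha(u),b+\ii u)|\ge cn^{M-1/2}|\alpha(u)|^{-1/2}.
\end{equation}

\emph{Step 2: reduction to lacunary sets.} For $i\ge0$ let $u^{(i)}$ be the least $u\in\mathcal B$ with $2^{-i-1}\pi\le|\alpha(u)|\le2^{-i}\pi$, if there is one. There are finitely many such $i$, and
$$
\Lambda(n)\le\frac1{t_*}+\frac C{\sqrt n}\sum_i\frac{2^{i/2}}{u^{(i)}}.
$$
Among the indices with the same value of $\lfloor\log_2u^{(i)}\rfloor$ keep only the largest. This reduces the sum by at most a constant factor. Fix an integer $q\ge3$ and put $Q=2^{q-1}$. Divide the remaining indices into $2q^2$ classes, according to the residues of $i$ and $\lfloor\log_2u^{(i)}\rfloor$ modulo $q$ and the value of $b$ in \eqref{eq:lower}.

Let $u_1<\ldots<u_J$ be the points of one class, and put $\alpha_j=\alpha(u_j)$. Then $u_{j+1}\ge Qu_j$, and any two of the numbers $|\alpha_j|$ differ by a factor of at least $Q$. It suffices to show that, for a suitable $q$,
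\begin{equation}\label{eq:Sigma}
\Sigma:=\sum_{j=1}^J\frac{|\alpha_j|^{-1/2}}{u_j}\le Cn^{(3-\rho)/2}.
\end{equation}

\emph{Step 3: the Riesz product.} For real $\phi_1,\ldots,\phi_J$ let
$$
\Pi(x,l)=\prod_{j=1}^J\big(1+\cos(u_jx+\alpha_jl+\phi_j)\big)\ge0.
$$
For $\sigma\in\{-1,0,1\}^J$ write $|\sigma|=\sum|\sigma_j|$ and $\sigma\cdot u=\sum\sigma_ju_j$, and similarly for $\alpha$ and $\phi$. Expanding the product, we get
\begin{equation}\label{eq:riesz}
\sum_{l\ge M}w_l\int_0^\infty e^{-bx}H_l(x)\Pi(x,l)dx
=\sum_\sigma\frac{e^{-\ii\sigma\cdot\phi}}{2^{|\sigma|}}\,\frac{\cH(\sigma\cdot\alpha,b+\ii\sigma\cdot u)}{b+\ii\sigma\cdot u}.
\end{equation}
If $i$ and $j$ are the first and the last non-zero positions of $\sigma$, then
\begin{equation}\label{eq:lacunary}
u_j/2\le|\sigma\cdot u|\le2t_*,\qquad|\alpha_i|/2\le|\sigma\cdot\alpha|\le3\pi/2.
\end{equation}
In particular, $\int_0^\infty e^{-x/2}\Pi(x,l)dx\le2+\sum_j2^j/u_j\le C$. Since $\Pi\ge0$, the left-hand side of \eqref{eq:riesz} is $O(\sum_lw_ll^{-\rho/2})=O(n^{M+1-\rho/2})$. The same bound holds for the term with $\sigma=0$.

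The terms with $|\sigma|=1$ come in complex conjugate pairs. Choose $\phi_j$ so that they are positive. By \eqref{eq:lower}, their sum is at least $cn^{M-1/2}\Sigma$.

For given $i<j$, the weights $2^{-|\sigma|}$ add up to $2^{j-i-1}$. By \eqref{eq:upper} and \eqref{eq:lacunary}, the terms with $|\sigma|\ge2$ contribute at most
$$
Cn^{M-1/2}\sum_{i<j}2^{j-i}\frac{|\alpha_i|^{-1/2}}{Q^{j-i}u_i}\le\frac CQn^{M-1/2}\Sigma.
$$
These constants $c$ and $C$ do not depend on $Q$. Taking $q$ large, we obtain \eqref{eq:Sigma}.
\end{proof}

\subsection{Necessity of (i)}
Now let $\rho$ be non-integer. For a sequence $y=\{y_l\}$ define the averages
$$
\cA_n(y)=n^{-M}\sum_{l\ge1}l^{M-1}e^{-l/n}y_l.
$$
For $y_l=l^{-a}$ with $a<M$ one has $\cA_n(y)=\Gamma(M-a)n^{-a}+O(n^{-M})$.

For $b=1,2$, Taylor's formula shows that $\sum\widehat H_l(b)s^l$ is a polynomial plus $O(|1-s|^{\rho/2-1})$ in the unit disc. Hence, as $s\to1$, both $\cF(s,b)$ and $\cL(s,b)$ are polynomials in $\sqrt{1-s}$ plus $O(|1-s|^{(\rho-1)/2})$. By \eqref{eq:diff}, the function $\sum e^{-lv}Y_l(0)/l$ is a polynomial in $\sqrt v$ plus $O(|v|^{(\rho-1)/2})$ as $v\to0$, $\Re v>0$. Differentiate $M$ times at $v=1/n$, using Cauchy's estimate for the remainder. The integer powers of $v$ disappear, and we find that $\cA_n(\{Y_l(0)\})$ has an expansion of order $\rho-1$.

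Suppose that $\E X^m<\infty$ for an even $m$ with $2\le m<\rho$; this is true for $m=2$. We have
$$
Y_l(0)=\int_0^\infty\psi'(-y)F_l(y)dy,\qquad\int_0^\infty\psi'(-y)dy=0.
$$
By \eqref{eq:abel} and Propositions~\ref{prop:high} and~\ref{prop:nec3}, the difference $F_l-F_l^\circ$ contributes at most
$$
C\sum_K(K/n)^Me^{-K/n}K^{(1-\rho)/2}\le Cn^{(1-\rho)/2}
$$
to the average. Insert Proposition~\ref{prop:low} for $F_l^\circ$, and set $\mathcal I_l=\int_0^\infty\psi'(-y)I_l(y)dy$. It follows that $\cA_n(\mathcal I)$ has an expansion of order $\rho-1$. Here
$$
\mathcal I_l=\frac l{2\pi}\int\chi(t)\Re\big(\Psi(t)g(t)\Xi_l(t)\big)dt,\qquad
\Psi(t):=\int_0^\infty\psi'(-y)\frac{e^{\ii ty^*}-1}{\ii\varsigma(t)}dy.
$$
We have $\Psi(t)=\Psi(0)+O(|t|)$, and integration by parts gives $\Psi(0)=\int_0^\infty\psi(-y)dy^*>0$. Since $g(t)=o(t^m)$, we get $\mathcal I_l=o(l^{(1-m)/2})$. So the terms $n^{1/2-j}$ with $j\le m/2$ are absent from the expansion, and
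\begin{equation}\label{eq:Aupper}
|\cA_n(\mathcal I)|\le Cn^{-(m+1)/2}+Cn^{(1-\rho)/2}.
\end{equation}

For a lower bound, put $U(t)=\E[X^m\min\{1,t^2X^2\}]$. Taylor's formula for the cosine gives
$$
(-1)^{m/2+1}\Re g(t)\ge ct^mU(t).
$$
By \eqref{eq:g}, $|g(t)|\le Ct^mU_1(t)$ with $U_1(t)=\E[X^m\min\{1,|tX|\}]$. Applying the Cauchy--Schwarz inequality on the event that $|X|$ exceeds a large constant, we get $U_1^2(t)\le\ep U(t)+C_\ep t^2$ for every $\ep>0$. Thus, by \eqref{eq:Xi}, for $|t|\le2t_0$,
$$
|g(t)|\,\big|\Psi(t)\Xi_l(t)-\Psi(0)e^{-lt^2/2}\big|\le Ct^m\big(\ep U(t)+C_\ep t^2\big)e^{-clt^2}.
$$
The function $U$ increases in $|t|$, and $U(t)\le(1+lt^2)U(l^{-1/2})$. Taking $\ep$ small and integrating, we obtain
$$
(-1)^{m/2+1}\mathcal I_l\ge l^{(1-m)/2}\big(cU(l^{-1/2})-C/l\big),\qquad l\ge1.
$$
Averaging this inequality and comparing with \eqref{eq:Aupper}, we conclude that
$$
U(n^{-1/2})\le Cn^{-1}+Cn^{(m-\rho)/2}.
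$$
If $m+2<\rho$, this says that $\E[X^m\min\{n,X^2\}]$ is bounded. Then $\E X^{m+2}<\infty$, and we repeat the argument with $m+2$. If $m+2>\rho$, then
$$
\pr(|X|>\sqrt n)\le n^{-m/2}U(n^{-1/2})\le Cn^{-\rho/2},
$$
which is (i). This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Proofs of Corollaries~\ref{cor:complete} and~\ref{cor:atoms}}\label{sec:cor}
\begin{proof}[Proof of Corollary~\ref{cor:complete}]
Assume that there is an expansion of order $\rho>3$. By \eqref{eq:lambda} and Proposition~\ref{prop:nec3},
$$
\frac{|\ph(u)|^n}{nu\sqrt{1+n\eta(u)}}\le\lambda_n\le Cn^{-\rho/2},\qquad t_0\le u\le\pi/h.
$$
Letting $n\to\infty$, we see that $\delta(u)>0$. In particular, $X$ is aperiodic if $h>0$. If $h=0$ and $\delta(u)\le1/2$, take $n=\lceil1/\delta(u)\rceil$ and use $\delta\le\eta$. This gives \eqref{eq:pointwise}.

Conversely, assume \eqref{eq:pointwise}. If $\delta(u)=0$ for some $u>0$, then $\delta$ vanishes at all multiples of $u$, which is excluded. Hence $u^2\eta(u)\delta(u)^{\rho-3}\ge c$ for all $u\ge t_0$, and
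$$
|\ph(u)|^n(n\eta(u))^{-1/2}\le Cun^{-1/2}\delta(u)^{(\rho-3)/2}e^{-n\delta(u)}\le Cun^{1-\rho/2}.
$$
So the maximum in \eqref{eq:lambda} is at most $\min\{1,Ctn^{1-\rho/2}\}$, and $\lambda_n=O(n^{-\rho/2}\log n)$. When all moments are finite, (i) and (ii) hold for every order. Part (a) now follows from Theorem~\ref{thm:main}.

For (b), all moments are necessary by (i). Since $\delta\le\eta\le2$, condition \eqref{eq:pointwise} holds for every $\rho$ if and only if $t^\ep\delta(t)\to\infty$ for every $\ep>0$. Together with (a) this settles the case $h=0$. If $h>0$, we have seen that aperiodicity is necessary, and it is sufficient by Theorem~\ref{thm:moments}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:atoms}]
Condition \eqref{eq:pointwise} is invariant under scaling, so we ignore the normalisation of the variance. Write $\langle v\rangle$ for the distance from $v$ to $\mathbb Z$. By Dirichlet's theorem, $\max_j\langle qy_j\rangle\le q^{-1/(d-1)}$ for infinitely many integers $q\ge1$. For these, $\delta(2\pi q)\le Cq^{-2/(d-1)}$. Thus \eqref{eq:pointwise} fails for $\rho>d+2$.

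For the second claim it suffices to consider large $t$ for which $\delta=\delta(t)$ is small. Since $1-|\ph(t)|^2=\sum p_ip_j(1-\cos t(y_i-y_j))$, we have $ty_j=2\pi q_j+O(\sqrt\delta)$ with integers $q_j$. Put $q=q_1$. Then $q_j$ is the integer nearest to $qy_j$, and $\langle qy_j\rangle\le C\sqrt\delta$. As $X$ is centred, the linear terms cancel and $\ph(t)=\exp\{-2\pi\ii\sum p_jq_j\}+O(\delta)$. Hence $\langle\sum p_jq_j\rangle\le C\eta(t)$, and
$$
\Big\langle\sum_jp_jq_j\Big\rangle\max_j\langle qy_j\rangle^{d-1}\le C\eta(t)\delta^{(d-1)/2}.
$$
The left-hand side depends only on $q$ and the parameters. Let $\ep\in(0,1)$. In any bounded region, the parameters for which it is less than $q^{-1-\ep}$ have measure $O(q^{-1-\ep}\log q)$, as one sees by integrating first over $p_1$. By the Borel--Cantelli lemma, for almost all parameters $t^{2+2\ep}\eta(t)^2\delta^{d-1}\ge c$. This implies \eqref{eq:pointwise} with $\rho=3+(d-1)/(1+\ep)$. Let $\ep\to0$ along a sequence and apply Corollary~\ref{cor:complete}(a).
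\end{proof}

\section{Proofs of Propositions~\ref{prop:low} and~\ref{prop:high}}\label{sec:proofs}
\begin{proof}[Proof of Proposition~\ref{prop:low}]
Write $\ph^n=\ph_m^n+ng\Xi_n$ with
$$
\Xi_n=\int_0^1(\ph_m+\theta g)^{n-1}d\theta.
$$
In \eqref{eq:low}, the second summand produces $I_n$. We have $\ph_m(t)=e^{-t^2/2}+O(|t|^3)$. So \eqref{eq:Xi} follows from the inequality $|a^l-b^l|\le l|a-b|\max\{|a|,|b|\}^{l-1}$, applied with $a=\ph_m+\theta g$ and with $b=e^{-t^2/2}$ or $b=\bar a$.

In the integral containing $\ph_m^n$, replace $e^{\ii ty^*}$ by its Taylor polynomial of degree $2k$. The error is $O((|y^*|/\sqrt n)^{2k+1})$. The coefficient of $(y^*)^l$ is a multiple of
$$
\int\chi(t)\frac t{\varsigma(t)}\Im\big((\ii t)^l\ph_m^n(t)\big)\frac{dt}t.
$$
Substitute $t=v/\sqrt n$. By Laplace's method, a complete expansion of this integral is obtained by termwise integration of
$$
\ph_m^n(v/\sqrt n)\sim e^{-v^2/2}\sum_{j\ge0}P_j(\ii v)n^{-j/2},
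$$
where $P_j$ is a real polynomial with the parity of $j$. The imaginary part retains only the terms with $l+j$ odd, and $t/\varsigma(t)$ is even. Hence only the powers $n^{1/2-i}$ with $i\ge1$ and $2i-1\ge l$ occur. Collecting them gives the polynomials $Q_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:high}]
As before, $\delta=1-|\ph|$ and $\eta=|1-\ph|$. The Cauchy--Schwarz inequality for the covariance of $e^{\ii tX}$ and $e^{\ii uX}$ gives $|\ph(t-u)-\ph(t)\overline{\ph(u)}|\le\delta(t)+\delta(u)$. Therefore
\begin{equation}\label{eq:subadd}
\delta(t-u)\le2\delta(t)+2\delta(u),\qquad\eta(t-u)\le2\eta(t)+2\eta(u).
\end{equation}
Recall that $\delta(t)\ge t^2/3$ for $|t|\le t_0$. So two points of the set $\{\delta\le a\}$ which are within $t_0$ of each other are within $4\sqrt a$. Together with $|\ph|^n\le e^{-n\delta}$, this proves the last claim of the proposition.

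Fix $L\le K$ and an interval $J\subset[K,2K)$ with $|J|\le L$. For $i,j\ge0$ put
\begin{gather*}
B_{ij}=\{t\in[t_0,\pi/h]:\delta(t)\le2^i/K,\ \eta(t)\le2^j/L\},\\
T_{ij}=T_{ij}(L)=\inf B_{i+2,j+2},\qquad c_{ij}=e^{-2^i/3}2^{-j},
\end{gather*}
with $\inf\emptyset=\infty$. By \eqref{eq:subadd}, two points of $B_{ij}$ at distance less than $T_{ij}$ are within $t_0$, and hence within $4\sqrt{2^i/K}$. Also $B_{ij}\subset[T_{ij},\infty)$. Cutting this half-line into intervals of length $T_{ij}$, we get, for every $T>0$,
$$
\int_{B_{ij}\cap[0,T]}\frac{dt}t\le\frac{4\sqrt{2^i/K}}{T_{ij}}\sum_{1\le l\le T/T_{ij}}\frac1l
\le\frac{C\sqrt{2^i/K}}{T_{ij}}\Big(\frac T{T_{ij}}\Big)^{1/3}.
$$
On $[t_0,\pi/h]$ we have
$$
\Big|\sum_{n\in J}\ph^n\Big|\le e^{-K\delta}\min\{L,2/\eta\}\le CL\sum_{i,j}e^{-2^{i-1}}2^{-j}1_{B_{ij}}.
$$
Consequently, for $T\le\pi/h$,
\begin{equation}\label{eq:esseenint}
\int_{[t_0,T]}\Big|\sum_{n\in J}\ph^n(t)\Big|\frac{dt}t\le\frac{CL}{\sqrt K}\sum_{i,j}\frac{c_{ij}}{T_{ij}}\Big(\frac T{T_{ij}}\Big)^{1/3}.
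\end{equation}
We claim that
\begin{equation}\label{eq:blocks}
\sup_y\Big|\sum_{n\in J}(F_n(y)-F_n^\circ(y))\Big|\le\frac{CL}{\sqrt K}\sum_{i,j}\frac{c_{ij}^{3/4}}{T_{ij}}.
\end{equation}
If $h>0$, the lattice inversion formula shows that $F_n$ is given by \eqref{eq:low} with $\chi$ replaced by the indicator of $[-\pi/h,\pi/h]$. Then \eqref{eq:blocks} follows from \eqref{eq:esseenint} with $T=\pi/h$, since $T_{ij}\ge t_0$.

If $h=0$, we use Esseen's inequality \cite[Chapter~V]{Petrov}. Let $F$ be bounded and non-decreasing, and let $G$ be a differentiable function of bounded variation with the same limits at $\pm\infty$. Then, in terms of their Fourier--Stieltjes transforms, for every $T>0$,
$$
\sup|F-G|\le C\int_0^T\frac{|\widehat F(t)-\widehat G(t)|}tdt+\frac CT\sup|G'|.
$$
Take $F=\sum_JF_n$ and $G=\sum_JF_n^\circ$. Here $\sup|G'|\le CL/\sqrt K$, and $G'$ is integrable because $\chi\ph^n$ is twice continuously differentiable. Moreover $|\widehat F-\widehat G|=(1-\chi)|\sum_J\ph^n|$. Choose $T$ so that $1/T=\sum c_{ij}^{3/4}/T_{ij}$. Then $(T/T_{ij})^{1/3}\le c_{ij}^{-1/4}$, and \eqref{eq:esseenint} gives \eqref{eq:blocks}.

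By \eqref{eq:blocks} and \eqref{eq:abel},
\begin{equation}\label{eq:last}
\gamma_K(r)\le\frac CK\sum_{i,j}e^{-2^i/4}2^{-3j/4}\sum_{L\le K}\frac{\sqrt L}{T_{ij}(L)}.
\end{equation}
The indices with $2^{i+3}>K$ contribute $O(e^{-cK})$. Let $2^{i+3}\le K$, and suppose that $T_{ij}(L)\le t$. Then there is $u\in[t_0,t\wedge(\pi/h)]$ with $\delta(u)\le2^{i+2}/K\le1/2$ and $\eta(u)\le2^{j+2}/L$. For this $u$,
$$
|\ph(u)|^{K/64}\ge e^{-2^i/8},\qquad L(1+K\eta(u))\le2^{j+3}K.
$$
Thus $\sqrt L$ is at most $C2^{j/2}e^{2^i/8}\sqrt K$ times the maximum in \eqref{eq:lambda} with $n=K/64$. As $L$ runs over powers of two, the same bound holds for the sum of $\sqrt L$ over all $L\le K$ with $T_{ij}(L)\le t$. Integrating against $t^{-2}dt$, we get
$$
\sum_{L\le K}\frac{\sqrt L}{T_{ij}(L)}\le C2^{j/2}e^{2^i/8}K^{3/2}\lambda_{K/64}.
$$
Substitution into \eqref{eq:last} finishes the proof.
\end{proof}

\end{document}
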